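# Stability of the Brascamp–Lieb constant from a self-adjusting heat flow

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof, from first principles, of the theorem of Bennett, Bez, Flock and Lee that the Brascamp–Lieb constant is locally bounded. Earlier proofs quote Lieb's theorem on Gaussian saturation. We replace it by one integration by parts: the Brascamp–Lieb integral is nondecreasing under the heat flow whose diffusion matrix is the inverse Fisher matrix of the current integrand. The argument also gives the localised and partially localised versions of the theorem.

## 1. Introduction

Fix dimensions $n,n_1,\dots,n_m$ and real exponents $p_j\in[0,1]$. For a tuple $L$ of linear surjections $L_j:\mathbb R^n\to\mathbb R^{n_j}$, put

$$
\Lambda_L(f)=\int_{\mathbb R^n}\prod_{j=1}^m f_j(L_jx)^{p_j}\,dx,
\qquad
\mathrm{BL}(L)=\sup_f\Lambda_L(f),
$$

where the supremum is over probability densities $f_j$ on $\mathbb R^{n_j}$. By homogeneity, $\mathrm{BL}(L)$ is the best constant in the Brascamp–Lieb inequality.

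**Theorem 1.** *Suppose that $\mathrm{BL}(L^0)<\infty$, and let $\lambda>1$. There is $\delta>0$ such that $\mathrm{BL}(L)\le\lambda\,\mathrm{BL}(L^0)$ whenever $\|L-L^0\|<\delta$.*

This contains the main theorem of Bennett, Bez, Flock and Lee [BBFL, Theorem 1.1], which has an unspecified constant in place of $\lambda\,\mathrm{BL}(L^0)$.

### Previous proofs

The proof in [BBFL] makes uniform the argument behind the finiteness criterion of Bennett, Carbery, Christ and Tao [BCCT]. The simplest proof I know is due to Bennett, Bez, Cowling and Flock [BBCF]. They obtain continuity of the constant, and hence Theorem 1 as stated, from Lieb's theorem and the Cauchy–Binet formula. Local Hölder continuity is proved in [BBBCF], and explicit locally uniform bounds are proved by Bénard and He [BH]. For rational exponents there are also approaches through operator scaling [GGOW] and invariant theory [Gr].

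All these arguments estimate Gaussian inputs. They leave the passage to arbitrary functions to Lieb's theorem [Li], which says that $\mathrm{BL}(L)$ equals the supremum over centred Gaussians. The proofs of that theorem known to me take one of three routes.

- They construct optimisers of a perturbed variational problem and apply a tensor-product and rotation argument [Li, LCCV].
- They use the existence and regularity of optimal transport maps [Ba].
- They first treat data having a Gaussian extremiser, by heat flow [CLL, BCCT] or stochastic control [Le]. General data then require factorisation through critical subspaces, or extremisers of a regularised problem [BCCT].

### What is new

The contribution is a simpler proof. It quotes neither Lieb's theorem nor the finiteness criterion. It uses no extremisers, transport, critical subspaces or induction. Its tools are calculus, linear algebra and the existence theorem for ordinary differential equations.

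The new ingredient is the monotonicity formula (8) below. The classical heat-flow argument needs coordinates in which the orthogonal projections $P_j$ onto $(\ker L_j)^\perp$ satisfy $\sum p_jP_j=I$. Such coordinates need not exist, which is why the third route above is long. We instead choose, at each instant, coordinates in which the integrand has Fisher matrix $I$. The argument then needs only the *trace* of that identity, $\sum p_jn_j=n$. This is the scaling condition, and it does not involve $L$.

Step 1 below is a condensed form of the Cauchy–Binet argument of [BBCF], which builds on [Ba]. Steps 2–4 are, to my knowledge, new. The use of heat flow in this subject comes from [CLL, BCCT]. Flows steered by their own current state appear in Stam's proof of the entropy power inequality [St] and in Eldan's stochastic localisation [El].

## 2. Proof of Theorem 1

Discard the factors with $p_jn_j=0$. Finiteness of $\mathrm{BL}(L^0)$ implies that $L=L^0$ satisfies

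$$
\sum_j p_jn_j=n,\qquad \bigcap_j\ker L_j=\{0\}. \tag{1}
$$

The first condition follows by dilating the $f_j$. The second holds because the integrand is constant along the common kernel. Both conditions, and surjectivity, persist near $L^0$. We consider only such $L$.

Let $\gamma_A(z)=\det(2\pi A)^{-1/2}e^{-z\cdot A^{-1}z/2}$ be the Gaussian density with covariance $A$. For a tuple $S=(S_j)$ of positive definite matrices, write $\gamma_S=(\gamma_{S_j})$. Then

$$
\Lambda_L(\gamma_S)^{-2}=\det M\cdot\prod_j(\det S_j)^{p_j},
\qquad
M=\sum_jp_jL_j^TS_j^{-1}L_j>0. \tag{2}
$$

Put $\Gamma(L)=\sup_S\Lambda_L(\gamma_S)$. Step 1 shows that $\Gamma(L)\le\lambda\,\mathrm{BL}(L^0)$ near $L^0$. Steps 2–4 show that $\mathrm{BL}(L)\le\Gamma(L)$.

### Step 1. Gaussian inputs

Suppose instead that $L^k\to L^0$ and $\Lambda_{L^k}(\gamma_{S^k})>\lambda\,\mathrm{BL}(L^0)$ for all $k\ge1$. Write $S_j^k=(U_j^k)^TD_j^kU_j^k$ with $U_j^k$ orthogonal and $D_j^k$ diagonal. Along a subsequence, $U_j^k\to U_j$, so

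$$
W_j^k:=U_j^kL_j^k\ \longrightarrow\ W_j:=U_jL_j^0 .
$$

Stack the $W_j$ into one matrix $W$ with $n$ columns, and do the same for $W^k$. For diagonal covariances $D$, formula (2) and Cauchy–Binet give

$$
\Lambda_W(\gamma_D)^{-2}=\sum_\alpha a_\alpha(D)\,(\det W_\alpha)^2 .
$$

Here $W_\alpha$ runs over the $n\times n$ submatrices of $W$, and the coefficients $a_\alpha(D)>0$ do not depend on $W$. For large $k$ we have $|\det W_\alpha|\le\lambda|\det W^k_\alpha|$ for every $\alpha$. This is trivial if the left side vanishes, and follows from continuity otherwise. Hence

$$
\Lambda_{L^k}(\gamma_{S^k})=\Lambda_{W^k}(\gamma_{D^k})
\le\lambda\,\Lambda_W(\gamma_{D^k})
\le\lambda\,\mathrm{BL}(W)=\lambda\,\mathrm{BL}(L^0),
$$

a contradiction.

### Step 2. Smoothed inputs

Fix $L$, and fix probability densities $f_j$ supported in $\{|z|\le R\}$. For a positive definite $n\times n$ matrix $\Sigma$, define

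$$
S_j=L_j\Sigma L_j^T,\qquad
u_j(x)=(f_j*\gamma_{S_j})(L_jx),\qquad
F=F_\Sigma=\prod_ju_j^{p_j}.
$$

Let $M=M(\Sigma)$ be as in (2), and put $\kappa=R\big(\sum_jp_j\|S_j^{-1}\|\big)^{1/2}$. Expanding the square in the Gaussian gives

$$
\frac{u_j(x)}{\gamma_{S_j}(L_jx)}
=\int\exp\Big(z\cdot S_j^{-1}L_jx-\tfrac12\,z\cdot S_j^{-1}z\Big)f_j(z)\,dz. \tag{3}
$$

The logarithm of (3) is at most $0$ at $x=0$. When $x$ moves by $h$, it changes by at most $R\|S_j^{-1}\|^{1/2}|S_j^{-1/2}L_jh|$. By Cauchy–Schwarz, the sum of these bounds with weights $p_j$ is at most $\kappa|M^{1/2}h|$. So, in the variable $y=M^{1/2}x$,

$$
F(x)\,dx=\Lambda_L(\gamma_S)\,e^{\psi(y)}\gamma_I(y)\,dy,
\qquad \psi(0)\le0,\quad|\nabla\psi|\le\kappa. \tag{4}
$$

In particular,

$$
\int F\le\Gamma(L)\int e^{\kappa|y|}\gamma_I(y)\,dy. \tag{5}
$$

Let $\mathbb E$ denote the average with respect to the density $F/\int F$. The *Fisher matrix* of this density is

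$$
J=J(\Sigma)=\mathbb E\big[(\nabla\log F)(\nabla\log F)^T\big].
$$

It satisfies

$$
K^{-1}M\le J\le KM, \tag{6}
$$

where $K$ depends only on $n$ and an upper bound for $\kappa$. Indeed, for a unit vector $\theta$, (4) gives

$$
\theta\cdot M^{-1/2}JM^{-1/2}\theta
=\frac{\int|\theta\cdot(y-\nabla\psi)|^2\,e^{\psi-\psi(0)}\gamma_I\,dy}{\int e^{\psi-\psi(0)}\gamma_I\,dy}.
$$

Both integrals are bounded above and below by positive constants, because

$$
|\psi(y)-\psi(0)|\le\kappa|y|,\qquad
(|\theta\cdot y|-\kappa)_+\le|\theta\cdot(y-\nabla\psi)|\le|y|+\kappa .
$$

By (3), all derivatives of $\log u_j$ in $(x,\Sigma)$ grow at most polynomially in $x$. By (4), $F$ has Gaussian decay. Both statements hold locally uniformly in $\Sigma$. Thus $J$ is smooth in $\Sigma$, and we may differentiate under the integral and integrate by parts.

### Step 3. Monotonicity

Fix $\varepsilon>0$, and let $\Sigma(t)$ be the maximal forward solution of

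$$
\dot\Sigma=J(\Sigma)^{-1},\qquad\Sigma(0)=\varepsilon I. \tag{7}
$$

We claim that $\int F_{\Sigma(t)}$ is nondecreasing.

Fix a time, and use the coordinates $\xi=J^{1/2}x$, with $J$ frozen at that time. The heat equation for $\gamma_{S_j}$ and the chain rule give

$$
\dot u_j=\tfrac12\operatorname{div}_x(J^{-1}\nabla_xu_j)=\tfrac12\Delta_\xi u_j .
$$

Put $v_j=\nabla_\xi\log u_j$ and $v=\nabla_\xi\log F=\sum_jp_jv_j$. Since $u_j$ is a function of $L_jx$, the vector $v_j$ takes values in the $n_j$-dimensional space $J^{-1/2}L_j^T\mathbb R^{n_j}$. Let $P_j$ be the orthogonal projection onto this space. Our choice of coordinates means that $\mathbb E[vv^T]=I$, so

$$
\mathbb E|v|^2=n,\qquad\mathbb E|P_jv|^2=n_j .
$$

Now $\Delta_\xi u_j/u_j=|v_j|^2+\operatorname{div}_\xi v_j$. Integrate the last term by parts, and then complete the square using $v_j\cdot v=v_j\cdot P_jv$:

$$
\begin{aligned}
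2\frac d{dt}\log\int F
&=\sum_jp_j\,\mathbb E\big[|v_j|^2-v_j\cdot v\big]\\
&=\sum_jp_j\,\mathbb E\big[|v_j-P_jv|^2+v_j\cdot v-|P_jv|^2\big]\\
&=\sum_jp_j\,\mathbb E|v_j-P_jv|^2+n-\sum_jp_jn_j .
\end{aligned} \tag{8}
$$

By (1), this is nonnegative.

### Step 4. Conclusion

Along (7), $\Sigma$ increases. Hence $\kappa$ is nonincreasing, and (6) holds with a fixed $K$. Also, $\varepsilon I\le\Sigma\le\|\Sigma\|I$ gives

$$
\|\Sigma\|^{-1}M(I)\le M(\Sigma)\le\varepsilon^{-1}M(I).
$$

So there are constants $c,C>0$, independent of $t$, with

$$
cI\le\dot\Sigma\le C\|\Sigma\|I. \tag{9}
$$

By the upper bound and Gronwall's inequality, $\Sigma$ stays in a compact set of positive definite matrices on bounded time intervals. The solution therefore exists for all $t\ge0$. The lower bound gives $\Sigma(t)\ge ctI$, so $\kappa\to0$ as $t\to\infty$. Step 3 and (5) now yield

$$
\int F_{\varepsilon I}\le\lim_{t\to\infty}\int F_{\Sigma(t)}\le\Gamma(L).
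$$

As $\varepsilon\to0$, we have $f_j*\gamma_{\varepsilon L_jL_j^T}\to f_j$ in $L^1$, and hence almost everywhere along a sequence. Preimages of null sets under the surjections $L_j$ are null, so Fatou's lemma gives $\Lambda_L(f)\le\Gamma(L)$. Truncation, renormalisation and monotone convergence remove the assumption of compact support.

Together with Step 1, this gives $\mathrm{BL}(L)\le\Gamma(L)\le\lambda\,\mathrm{BL}(L^0)$ for all $L$ near $L^0$. ∎

**Remark.** Steps 2–4 use only (1) and surjectivity, so they also reprove Lieb's identity $\mathrm{BL}=\Gamma$. By (2), $\Gamma$ is a supremum of continuous functions, and so is lower semicontinuous. With Theorem 1, this recovers the continuity of $\mathrm{BL}$ at $L^0$.

## 3. The localised versions

This section is not needed for Theorem 1. It shows that the same flow proves the other two stability theorems of [BBFL].

Let $G$ be positive semidefinite, and let $\Omega=\{x:x\cdot Gx<1\}$. Define $\mathrm{BL}_G(L)$ like $\mathrm{BL}(L)$, but with the integral restricted to $\Omega$. The number $d=\sum_jp_jn_j$ need no longer equal $n$.

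**Theorem 2** ([BBFL, Theorems 2.1 and 2.3]). *If $\mathrm{BL}_G(L^0)<\infty$, then $\mathrm{BL}_G$ is bounded on a neighbourhood of $L^0$.*

*Proof.* Let $w(x)=e^{-x\cdot Gx/2}$. Define $\Lambda^w_L$, $\mathrm{BL}^w$ and $\Gamma^w$ by integrating over $\mathbb R^n$ against $w\,dx$. Take a sufficiently fine lattice $\{x_i\}$ in $(\ker G)^\perp$, and put $c_i=\sup_{\Omega+x_i}w$. Then

$$
e^{-1/2}\mathbf 1_\Omega\le w\le\sum_ic_i\mathbf 1_{\Omega+x_i},\qquad\sum_ic_i<\infty .
$$

By translating the $f_j$, we see that $\mathrm{BL}_G(L)$ and $\mathrm{BL}^w(L)$ are comparable, uniformly in $L$. It therefore suffices to treat $\mathrm{BL}^w$. Finiteness forces $\ker G\cap\bigcap_j\ker L_j=\{0\}$ at $L^0$, and hence nearby.

*Gaussian inputs.* Formula (2) holds for $\Lambda_L^w$ with $G+M$ in place of $M$ and an extra factor $(2\pi)^{d-n}$. Appending the rows of $G^{1/2}$ to $W$ and $W^k$ in Step 1 gives $\Gamma^w(L)\le\lambda\,\mathrm{BL}^w(L^0)$ near $L^0$.

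*The flow.* Keep the same $u_j$, and let the weight dilate with time:

$$
F=e^{t(d-n)/2}\,w(e^{-t/2}x)\prod_ju_j^{p_j}.
$$

If each $u_j$ is replaced by $\gamma_{S_j}\circ L_j$, the substitution $x=e^{t/2}x'$ shows that this function has integral $\Lambda^w_L(\gamma_{e^{-t}S})$. Hence Step 2 applies with $e^{-t}G+M$, $\Lambda^w_L(\gamma_{e^{-t}S})$ and $\Gamma^w$ in place of $M$, $\Lambda_L(\gamma_S)$ and $\Gamma$.

Solve (7) with the Fisher matrix $J=J(t,\Sigma)$ of the new $F$. The matrix $G+M(I)$ is positive definite, and

$$
\frac{G+M(I)}{e^t+\|\Sigma\|}\le e^{-t}G+M(\Sigma)\le G+\varepsilon^{-1}M(I).
$$

So (9) becomes $cI\le\dot\Sigma\le C(e^t+\|\Sigma\|)I$. As before, the solution is global and $\kappa\to0$.

*Monotonicity.* Use the notation of Step 3, and put $B=e^{-t}J^{-1/2}GJ^{-1/2}\ge0$. We still have $\mathbb E[vv^T]=I$ for $v=\nabla_\xi\log F$, but now $\sum_jp_jv_j=v+B\xi$. Completing the same square gives

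$$
\begin{aligned}
2\frac d{dt}\log\int F
&=d-n+\mathbb E[B\xi\cdot\xi]+\sum_jp_j\,\mathbb E\big[|v_j|^2-v_j\cdot v\big]\\
&\ge d-n+\mathbb E[B\xi\cdot\xi]+\mathbb E[(v+B\xi)\cdot v]-d\\
&=\mathbb E[B\xi\cdot(\xi+v)].
\end{aligned}
$$

Integration by parts gives $\mathbb E[\xi v^T]=-I$, so $\mathbb E[(\xi+v)v^T]=0$. The last line therefore equals $\mathbb E[B(\xi+v)\cdot(\xi+v)]$, which is nonnegative.

The limits in Step 4 now give $\mathrm{BL}^w(L)\le\Gamma^w(L)\le\lambda\,\mathrm{BL}^w(L^0)$ near $L^0$. ∎
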